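\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Pinv}{\mathcal{P}^{\mathrm{inv}}(\widetilde{E}^{\mathbb{Z}})}
\newcommand{\Iann}{I^{\mathrm{ann}}}
\newcommand{\Ique}{I^{\mathrm{que}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[A short proof of the LDPs for words]{A short proof of the large deviation
principles for words drawn from correlated letter sequences}
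\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A renewal process cuts a stationary sequence of letters into words. For letters with
summable variation, den Hollander and Poisat obtained an \emph{annealed} and a
\emph{quenched} large deviation principle (LDP) for the empirical process of the words.
Their quenched proof modifies the long argument of Birkner, Greven and den Hollander for
i.i.d.\ letters.

We prove both LDPs from scratch, directly for a Polish alphabet. The upper bound comes from
a fractional moment and H\"older's inequality, the lower bound from the law of large numbers
and rejection sampling. Neither bound distinguishes ergodic from non-ergodic laws. The
renewal law enters the argument only through the range of its summable powers. For an
algebraic tail this gives the known rate function, unless the support is polynomially
sparse. In that case we show that the known formula is false, and that the tail exponent in
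it has to be increased.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}
\label{S1}

\subsection{Notation}
\label{S1.1}

The \emph{letters} take values in a Polish space $E$. A \emph{word} is an element $x$ of the
disjoint union $\tE=\bigcup_{\ell\in\N}E^\ell$, and $|x|$ is its length. A \emph{sentence} is
a finite string of words. The concatenation map $\kappa$ turns a sentence into a word, and a
two-sided word sequence into a letter sequence in which word number $1$ starts at site $1$.
The space $\Pinv$ of stationary laws of word sequences carries the weak topology.

Take a stationary letter sequence $X=(X_k)_{k\in\Z}$ with law $\nu$ and, independently,
i.i.d.\ lengths $\tau=(\tau_i)_{i\in\Z}$ with law $\rho$ on $\N$. Put $T_0=0$,
$T_i-T_{i-1}=\tau_i$ and
\[
Y_i=X_{(T_{i-1},T_i]},\qquad\text{where } X_{(s,t]}=(X_{s+1},\dots,X_t).
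\]
We write $\P$ for the \emph{annealed} law of $(X,\tau)$, and also for the stationary law of
$Y$ that it induces. The \emph{quenched} law $\P^X=\P(\,\cdot\mid X)$ is defined for every
$X$ by averaging over $\tau$ alone. The empirical process $R_N\in\Pinv$ gives mass $1/N$ to
each of the $N$ shifts of the periodic extension of $Y_{(0,N]}=(Y_1,\dots,Y_N)$.

Under any $Q\in\Pinv$ we keep the symbols $\tau_i=|Y_i|$, $T_i$ and $X=\kappa(Y)$. If
$m_Q=\E_Q[\tau_1]$ is finite, then
\begin{equation}
\label{eq:Psi}
\Psi_Q=\frac1{m_Q}\,\E_Q\Big[\sum_{0\le k<T_1}\delta_{\theta^kX}\Big]
\end{equation}
is a stationary law of letters, where $\theta$ is the left shift. For $\tr\in\N$, the law
$[Q]_\tr$ arises from $Q$ by keeping only the first $\tr$ letters of each word.

Integrals are written as $\mu(f)$. For a stationary law $\mu$, the marginal on the
coordinates $1,\dots,n$ is $\mu_n$, and a function of $n$ variables is evaluated at these
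coordinates. Relative entropy is denoted by $h(\cdot\mid\cdot)$, and specific relative
entropy by $H(\mu'\mid\mu)=\lim_{n}n^{-1}h(\mu'_n\mid\mu_n)$.

\subsection{Large deviation principles}
\label{S1.2}

For i.i.d.\ letters, the quenched LDP for $R_N$ goes back to Birkner~\cite{B08} when $\rho$
has an exponential tail, and to Birkner, Greven and den Hollander~\cite{BGdH10} when $\rho$
has infinite support and
\begin{equation}
\label{eq:tail}
\lim_{\substack{m\to\infty\\ \rho(m)>0}}\frac{\log\rho(m)}{\log m}=-\alpha
\quad\text{for some }\alpha\in[1,\infty).
\end{equation}
A flaw in the proof in \cite{BGdH10} is the subject of the 47-page correction \cite{BGdH23}.
Den Hollander and Poisat~\cite{dHP14} treat letters with \emph{summable variation} (see
Section~\ref{S2.1}). They deduce the annealed LDP from Orey and Pelikan~\cite{OP88}, obtain
the quenched LDP by listing the changes to be made in \cite{BGdH10}, and reach Polish
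alphabets through a projective limit.

We give a proof that relies on none of these papers. In place of \eqref{eq:tail} it uses
\begin{equation}
\label{eq:alpha}
\zeta(\beta)=\sum_{m\in\N}\rho(m)^\beta,\qquad
\alpha_\rho=\sup\{1/\beta\colon\,0<\beta\le1,\ \zeta(\beta)<\infty\}\in[1,\infty].
\end{equation}
In all three theorems, $E$ is Polish and $\nu$ has summable variation.

\begin{theorem}[{\bf Annealed LDP}]
\label{th:ann}
For every $\rho$, the laws $\P(R_N\in\cdot\,)$ obey the LDP on $\Pinv$ at speed $N$, with
rate function
\[
\Iann(Q)=H(Q\mid\P).
\]
This function is affine and lower semi-continuous, its level sets are compact, and it
vanishes precisely at $Q=\P$.
\end{theorem}

\begin{theorem}[{\bf Quenched LDP}]
\label{th:que}
Let $\alpha_\rho<\infty$. For $\nu$-a.e.\ $X$, the laws $\P^X(R_N\in\cdot\,)$ obey the LDP on
$\Pinv$ at speed $N$, with rate function
\begin{equation}
\label{eq:Ique}
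\Ique(Q)=H(Q\mid\P)+(\alpha_\rho-1)\,m_QH(\Psi_Q\mid\nu).
\end{equation}
This function has the four properties listed in Theorem~{\rm\ref{th:ann}}.
\end{theorem}

As in \cite{dHP14}, for $m_Q=\infty$ the product $m_QH(\Psi_Q\mid\nu)$ stands for
\begin{equation}
\label{eq:trlim}
\lim_{\tr\to\infty}m_{[Q]_\tr}H(\Psi_{[Q]_\tr}\mid\nu).
\end{equation}
The second term of \eqref{eq:Ique} plays no role when $\alpha_\rho=1$ or
$H(Q\mid\P)=\infty$. In all other cases we prove that the limit \eqref{eq:trlim} exists.

\begin{theorem}[{\bf Algebraic tails}]
\label{th:tail}
Assume \eqref{eq:tail}.

\noindent{\rm(a)} We have $\alpha_\rho=\alpha$ provided that
\begin{equation}
\label{eq:thick}
\sum_{m\colon\rho(m)>0}m^{-s}=\infty\qquad\text{for all }s<1.
\end{equation}
{\rm(b)} If \eqref{eq:thick} fails, then $\alpha_\rho>\alpha$. If moreover $X_1$ is not a.s.\
constant, then the quenched LDP with $\alpha$ in place of $\alpha_\rho$ in \eqref{eq:Ique} is
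false for $\nu$-a.e.\ $X$.
\end{theorem}

\noindent{\bf Remark:}
Condition \eqref{eq:thick} holds, for instance, when the support of $\rho$ has positive upper
density. Under \eqref{eq:thick}, the results above give Theorems~1.1--1.3 of \cite{dHP14}. In
\cite{BGdH10,dHP14} the quenched LDP is stated with the constant $\alpha$ for an arbitrary
infinite support. By part (b), this is too much to ask; Section~\ref{S5} contains a
counterexample that can be checked by hand. (For constant letters the quenched statement is
just Theorem~\ref{th:ann}.) We therefore prove the statement of \cite{dHP14} in every case in
which it is true. We have seen only the abstract of \cite{BGdH23}, and claim no priority for
the observation that the support matters.

\medskip\noindent{\bf Remark:}
The proof works with two numbers attached to $M$ consecutive words: their relative entropy
$h_M$, and the relative entropy $d_M$ of their concatenation given its length. For the upper
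bound, H\"older's inequality merges test functions for $h_M$ and $d_M$ into one test function
for $h_M+(\alpha_\rho-1)d_M$. For the lower bound, we find a set of sentences of $rM$ words
whose annealed probability is roughly $e^{-rh_M}$, while its quenched probability never
exceeds roughly $e^{-r(h_M-d_M)}$. Rejection sampling then finds a suitable starting site
among about $e^{rd_M}$ candidates, and the jump to that site costs about
$e^{-\alpha_\rho rd_M}$. No ergodic decomposition, Shannon--McMillan--Breiman theorem,
coarse-graining or projective limit is involved.

\medskip\noindent{\bf Remark:}
Several ideas are borrowed. Fractional moments are applied to an auxiliary Bernoulli sequence
in \cite[Lemma~2.1]{BGdH10}, following Toninelli~\cite{T08}; here they are applied to the
words themselves. Long jumps to favourable stretches drive the lower bound in \cite{BGdH10}
and the rare stretch strategy of Bodineau and Giacomin~\cite{BG04}. The link between relative
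entropy and the number of trials in rejection sampling is known in information theory, see
Harsha, Jain, McAllester and Radhakrishnan~\cite{HJMR10}. Block arguments for annealed LDPs
under mixing are classical, see e.g.\ Bryc and Dembo~\cite{BD96}. Lemma~\ref{l:abramov} is a
relative form of Abramov's entropy formula; for ergodic $Q$, compare
\cite[Lemmas~3 and~4]{B08}.

\subsection{Outline}
\label{S1.3}

Section~\ref{S2} extracts the one consequence of summable variation that we need, and reduces
each LDP to two local bounds. Section~\ref{S3} proves Theorem~\ref{th:ann} from two lemmas,
which are stated so as to serve the quenched case as well. Section~\ref{S4} proves
Theorem~\ref{th:que}, and Section~\ref{S5} proves Theorem~\ref{th:tail}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Summable variation, relative entropy and local bounds}
\label{S2}

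\subsection{Summable variation}
\label{S2.1}

Let $\nu_{x^-}$ be a regular version of the law of $X_1$ given $X_{(-\infty,0]}=x^-$. For
$n\ge0$, let $\varphi(n)\in[0,\infty]$ be the least number such that
$\nu_{x^-}\le e^{\varphi(n)}\nu_{\hat x^-}$ whenever the pasts $x^-$ and $\hat x^-$ have the
same last $n$ letters. Summable variation means that, for some version,
\[
C=\exp\Big[\sum_{n\ge0}\varphi(n)\Big]<\infty .
\]
For finite $E$ this is condition (SV) of \cite{dHP14}. For Polish $E$ it is implied by the
condition used there, which takes the supremum over more pairs of pasts.

\begin{lemma}
\label{l:dec}
Let $\mu$ be $\nu$ or the law $\P$ of the words. If $U\ge0$ depends only on the coordinates
$\le i$, and $V\ge0$ only on the coordinates $>i$, then
\begin{equation}
\label{eq:dec}
C^{-1}\mu(U)\mu(V)\le\mu(UV)\le C\mu(U)\mu(V).
\end{equation}
\end{lemma}

\begin{proof}
By stationarity, take $i=0$. Given the past $x^-$, the law of $X_{(0,n]}$ is
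$\nu_{x^-}(dx_1)\,\nu_{x^-x_1}(dx_2)\cdots\nu_{x^-x_1\cdots x_{n-1}}(dx_n)$. Replacing $x^-$
by $\hat x^-$ changes the $k$-th kernel by a factor between $e^{-\varphi(k-1)}$ and
$e^{\varphi(k-1)}$, and hence the whole law by a factor between $C^{-1}$ and $C$. Averaging
over $\hat x^-$ gives \eqref{eq:dec} for $\nu$. For $\P$, apply this with $\tau$ fixed, and
use the independence of $(\tau_i)_{i\le0}$ and $(\tau_i)_{i>0}$.
\end{proof}

\subsection{Relative entropy}
\label{S2.2}

For probability laws on a Polish space, the Donsker--Varadhan formula
\cite[Lemma~6.2.13]{DZ98} reads
\begin{equation}
\label{eq:DV}
h(\mu'\mid\mu)=\sup_f\big\{\mu'(f)-\log\mu(e^f)\big\},
\end{equation}
where $f$ runs over either the bounded measurable or the bounded continuous functions. Thus
$h$ is jointly convex and lower semi-continuous, it decreases when a measurable map is
applied to both laws, and $\mu\le c\hat\mu$ implies
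$h(\mu'\mid\hat\mu)\le h(\mu'\mid\mu)+\log c$. For a countable mixture
$\mu'=\sum_ip_i\mu^i$, convexity and the bound $\mu^i\le\mu'/p_i$ give
\begin{equation}
\label{eq:mix}
h(\mu'\mid\mu)\le\sum_ip_i\,h(\mu^i\mid\mu)\le h(\mu'\mid\mu)-\sum_ip_i\log p_i .
\end{equation}

\begin{lemma}
\label{l:H}
Let $\mu$ be $\nu$ or $\P$. For every stationary $\mu'$, the limit $H(\mu'\mid\mu)$ exists
and equals $\sup_nn^{-1}[h(\mu'_n\mid\mu_n)-\log C]$. It is affine in $\mu'$ and vanishes
precisely at $\mu'=\mu$.
\end{lemma}

\begin{proof}
Insert into \eqref{eq:DV} a sum of functions of two adjacent blocks. By \eqref{eq:dec},
$h(\mu'_n\mid\mu_n)-\log C$ is superadditive in $n$, which gives the first claim. Affinity
follows from \eqref{eq:mix}. If $H(\mu'\mid\mu)=0$, then the relative entropy is at most
$\log C$ on every finite window, so $h(\mu'\mid\mu)\le\log C$ and $\mu'\ll\mu$. The lower
bound in \eqref{eq:dec} gives $\liminf_n\mu(A\cap\theta^{-n}B)\ge\mu(A)\mu(B)/C$ for
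cylinder sets $A,B$, and by approximation for all events. So $\mu$ is ergodic, and
$\mu'=\mu$.
\end{proof}

Given $Q\in\Pinv$, let $K_n=\kappa(Y_{(0,n]})$ and $\pi_n(t)=Q(T_n=t)$. Define
$h_n=h(Q_n\mid\P_n)$ and
\begin{equation}
\label{eq:d}
\begin{aligned}
d_n=d_n(Q)&=h\Big(Q(K_n\in\cdot\,)\,\Big|\,\sum_t\pi_n(t)\nu_t\Big)\\
&=\sum_t\pi_n(t)\,h\big(Q(K_n\in\cdot\mid T_n=t)\mid\nu_t\big).
\end{aligned}
\end{equation}
Applying $\kappa$ to $Q_n$ and $\P_n$ shows that
$h_n\ge h(\pi_n\mid\rho^{*n})+d_n\ge d_n\ge0$. Hence
\begin{equation}
\label{eq:J}
J(Q):=\limsup_{n\to\infty}d_n/n\in[0,H(Q\mid\P)].
\end{equation}
We prove the quenched bounds in terms of $J(Q)$, which Section~\ref{S4.1} identifies with
$m_QH(\Psi_Q\mid\nu)$.

\subsection{Local bounds}
\label{S2.3}

\begin{lemma}
\label{l:local}
Let $\P^*$ be $\P$ or $\P^X$, and let $I\colon\Pinv\to[0,\infty]$. Suppose that for every
$Q$:
\begin{itemize}
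\item[(U)] for each real $\gamma<I(Q)$ there is an open $\cO\ni Q$ such that, a.s.,\\
$\limsup_NN^{-1}\log\P^*(R_N\in\cO)\le-\gamma$;
\item[(L)] for each open $\cO\ni Q$, a.s., $\liminf_NN^{-1}\log\P^*(R_N\in\cO)\ge-I(Q)$.
\end{itemize}
Then $I$ is lower semi-continuous with compact level sets, and a.s.\ the laws
$\P^*(R_N\in\cdot\,)$ obey the LDP with rate function $I$.
\end{lemma}

\begin{proof}
It is enough to use sets $\cO$ from a countable base, rational $\gamma$, and in (L) one
minimizing sequence for $\inf_\cO I$ per set. So a single null set serves for all $Q$. Off
this set, (L) gives the lower bound for open sets and (U) the upper bound for compact sets.
By (L), $I\ge\gamma$ on the set $\cO$ in (U), so $I$ is lower semi-continuous. Exponential
tightness extends the upper bound to closed sets and makes the level sets compact
\cite[Lemma~1.2.18]{DZ98}, so only this remains to be checked.

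Choose increasing compact sets $A_j\subset\tE$ with $\P_1(A_j^c)\le e^{-2j}$, and put
$V=\sum_{j\ge1}\ind_{A_j^c}$. Then $\P_1(e^V)\le2$. For $a\in\N$, the set
$\{Q\colon Q(V)\le a\}$ is closed and tight, hence compact. By \eqref{eq:dec},
$\P(R_N(V)>a)\le(2Ce^{-a})^N$. By Markov's inequality and Borel--Cantelli, a.s.\ the same
bound holds for $\P^X$ and large $N$, with an extra factor $N^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Annealed LDP}
\label{S3}

Let $\lambda=\sum_{t\in\N}\nu_t$, a $\sigma$-finite measure on $\tE$. For measurable
$\psi\colon\tE^M\to[0,\infty)$, sum over the finitely many ways of cutting a word $x$ into
$M$ words:
\[
\overline\psi(x)=\sum_{y\in\tE^M\colon\kappa(y)=x}\psi(y)\prod_{i=1}^M\rho(|y_i|).
\]
Then $\kappa$ maps the measure $\psi\,\P_M$ to $\overline\psi\,\lambda$. In particular,
$\lambda(\overline\psi)=\P_M(\psi)$. Moreover, for all $X$, $j\ge0$ and $r\ge1$,
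\begin{equation}
\label{eq:blocks}
\E^X\Big[\prod_{l=1}^r\psi\big(Y_{(j+(l-1)M,\,j+lM]}\big)\Big]
=\sum_{0\le t_0<\dots<t_r}\rho^{*j}(t_0)\prod_{l=1}^r\overline\psi\big(X_{(t_{l-1},t_l]}\big).
\end{equation}

\subsection{Fractional moments}
\label{S3.1}

For $0<\beta\le1$ and $a_i\ge0$ we have $(\sum_i a_i)^\beta\le\sum_i a_i^\beta$. In
particular, $\sum_t\rho^{*j}(t)^\beta\le\zeta(\beta)^j$.

\begin{lemma}
\label{l:frac}
Let $0<\beta\le1$ with $\zeta(\beta)<\infty$. Let $f$ be bounded and measurable on $\tE^M$,
and suppose that $Z=\overline{e^f}$ satisfies $\lambda(Z^\beta)\le2$. Then, for every real
$a$,
\[
\limsup_{N\to\infty}\frac1N\log\P^X\big(R_N(f)>a\big)\le-\frac{a-\beta^{-1}\log(2C)}{M}
\qquad\nu\text{-a.s.}
\]
For $\beta=1$ the same bound holds under $\P$.
\end{lemma}

\begin{proof}
Put $r=\lfloor N/M\rfloor$ and $S_j=\sum_{l=1}^rf(Y_{(j+(l-1)M,\,j+lM]})$ for $0\le j<M$.
Since $|NR_N(f)-\sum_jS_j|\le2M\|f\|_\infty$, the event $R_N(f)>a$ forces
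$S_j\ge aN/M-2\|f\|_\infty$ for some $j$. Hence
\begin{equation}
\label{eq:cheb}
\P^X\big(R_N(f)>a\big)\le e^{-aN/M+2\|f\|_\infty}\sum_{0\le j<M}\E^X[e^{S_j}].
\end{equation}
Raise \eqref{eq:blocks}, with $\psi=e^f$, to the power $\beta$ term by term, and average over
$X$ with the help of \eqref{eq:dec}. This gives
\[
\E\big[(\E^X[e^{S_j}])^\beta\big]\le\zeta(\beta)^j\big(C\lambda(Z^\beta)\big)^r
\le\zeta(\beta)^j(2C)^r .
\]
By Markov's inequality and Borel--Cantelli, a.s.\ $(\E^X[e^{S_j}])^\beta\le r^2(2C)^r$ for
all large $r$. Insert this into \eqref{eq:cheb}. For the annealed bound, average
\eqref{eq:cheb} over $X$ instead.
\end{proof}

\subsection{Typical sentences}
\label{S3.2}

The next lemma uses independent copies of $M$ consecutive words, which is why $Q$ need not be
ergodic. Put $c=3+\log C$.

\begin{lemma}
\label{l:typ}
Let $H(Q\mid\P)<\infty$, and let $\cO\ni Q$ be open. There is an $\epsilon>0$ and, for each
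large $M$, an $L\in\N$ such that the following holds. For all large $r$, with $n=rM$, there
is a measurable set $G\subset\tE^n$ of sentences with at most $rL$ letters such that:
\begin{itemize}
\item[(a)] $\P_n(G)\ge e^{-r(h_M+c)}$;
\item[(b)] $\P^X(Y_{(0,n]}\in G)\le e^{-r(h_M-d_M-1)}$ for every $X$;
\item[(c)] $R_N\in\cO$ whenever $Y_{(0,N]}$ contains disjoint blocks $Y_{(i,i+n]}\in G$ that
cover all but at most $\epsilon N$ of its words.
\end{itemize}
\end{lemma}

\begin{proof}
There are $k\in\N$, $\epsilon\in(0,1)$ and a continuous map $F$ from $\tE^k$ to a Euclidean
space, with $|F|\le1$ and $Q(F)=0$, such that $\cO\supset\{Q'\colon|Q'(F)|\le3\epsilon\}$.
Let $M\ge k/\epsilon$, and put $\Sigma(y)=\sum_{i=0}^{M-k}F(y_{(i,i+k]})$ for $y\in\tE^M$.

By Lemma~\ref{l:H}, $d_M\le h_M<\infty$. Let $u$ be a finite version of $dQ_M/d\P_M$, and put
\[
v(x)=\frac{\overline u(x)}{\pi_M(|x|)},\qquad w(y)=\frac{u(y)}{v(\kappa(y))},
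\]
where a ratio with zero denominator is $0$. Then $v$ is the density of $Q(K_M\in\cdot\,)$
with respect to $\sum_t\pi_M(t)\nu_t$. So $\log u$, $\log w$ and $\Sigma$ are
$Q_M$-integrable, with means $h_M$, $h_M-d_M$ and $0$. Also,
\begin{equation}
\label{eq:w}
\overline w(x)\le\pi_M(|x|)\qquad\text{for every }x\in\tE.
\end{equation}
Take $L$ so large that $q=Q_M(\,\cdot\mid T_M\le L)$ satisfies $q\le2Q_M$, and that the three
means under $q$ differ from those under $Q_M$ by less than $\epsilon$. Let $G$ consist of all
$(y^1,\dots,y^r)\in(\tE^M)^r$ with $|\kappa(y^l)|\le L$ for each $l$ and
\[
\prod_lu(y^l)\le e^{r(h_M+1)},\qquad
\prod_lw(y^l)\ge e^{r(h_M-d_M-1)},\qquad
\Big|\sum_l\Sigma(y^l)\Big|\le\epsilon n .
\]

(a) For large $r$, the law of large numbers and \eqref{eq:dec} give
\[
\tfrac12\le q^{\otimes r}(G)\le(2e^{h_M+1})^r\,\P_M^{\otimes r}(G)
\le(2Ce^{h_M+1})^r\,\P_n(G).
\]

(b) By \eqref{eq:w}, the expectation \eqref{eq:blocks} with $\psi=w$ and $j=0$ is at most
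$1$. Apply Markov's inequality.

(c) The sum $NR_N(F)$ has one term for each window of $k$ words. Of the $n$ windows that
start in a given block from $G$, those lying inside a single $y^l$ have a sum of norm at most
$\epsilon n$, and there are at most $rk\le\epsilon n$ others. At most $\epsilon N$ windows
start outside the blocks. Hence $|R_N(F)|\le3\epsilon$.
\end{proof}

\subsection{Proof of annealed LDP}
\label{S3.3}

\begin{proof}[Proof of Theorem~{\rm\ref{th:ann}}]
By Lemmas~\ref{l:H} and~\ref{l:local}, it suffices to check (U) and (L).

\smallskip\noindent\emph{Upper bound.}
Let $\gamma<H(Q\mid\P)$. For large $M$, \eqref{eq:DV} provides a bounded continuous $f$ on
$\tE^M$ with $\P_M(e^f)=1$ and $Q(f)>a:=\gamma M+\log(2C)$. Lemma~\ref{l:frac} with $\beta=1$
gives (U) for $\cO=\{Q'\colon Q'(f)>a\}$, under $\P$ and also under $\P^X$.

\smallskip\noindent\emph{Lower bound.}
We may assume that $H(Q\mid\P)<\infty$. Take $G$ from Lemma~\ref{l:typ}. For
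$N\ge n/\epsilon$, we have $R_N\in\cO$ as soon as the first $\lfloor N/n\rfloor$ blocks of
$n$ words lie in $G$. By \eqref{eq:dec}, this has probability at least $(\P_n(G)/C)^{N/n}$.
So the $\liminf$ in (L) is at least $-(h_M+c+\log C)/M$. Let $M\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quenched LDP}
\label{S4}

Section~\ref{S4.1} computes $J(Q)$. Sections~\ref{S4.2}--\ref{S4.3} prove the two local
bounds, and Section~\ref{S4.4} puts the pieces together.

\subsection{Entropy of the concatenation}
\label{S4.1}

Write $\Ent(W)$ for the Shannon entropy of a discrete random variable $W$ under $Q$. If $W$
takes values in $\N^M$ and $\Ent(W)<\infty$, then
\begin{equation}
\label{eq:rare}
\lim_{L\to\infty}\Ent\big(W\ind_{\{\max_iW_i>L\}}\big)=0,
\end{equation}
because this entropy is a tail of the series for $\Ent(W)$ plus one term $-p\log p$ with
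$p\to1$.

\begin{lemma}
\label{l:ent}
{\rm(a)} If $m_Q<\infty$, or if $\alpha_\rho>1$ and $H(Q\mid\P)<\infty$, then
$\Ent(\tau_1)<\infty$.

\noindent{\rm(b)} If $\Ent(\tau_1)<\infty$, then $\Ent(T_n)$ is finite and is $o(n)$.
\end{lemma}

\begin{proof}
(a) For every law $\sigma$ on $\N$ we have $\Ent(\tau_1)\le\E_Q[-\log\sigma(\tau_1)]$. In the
first case take $\sigma(m)=2^{-m}$. In the second take $\sigma=\rho$, and pick $\beta<1$ with
$\zeta(\beta)<\infty$. By \eqref{eq:DV} and monotone convergence,
$(1-\beta)\E_Q[-\log\rho(\tau_1)]\le h_1+\log\zeta(\beta)<\infty$.

(b) The lengths $\le L$ contribute to $T_n$ a sum with values in $\{0,\dots,nL\}$. So
$\Ent(T_n)\le\log(nL+1)+n\Ent(\tau_1\ind_{\{\tau_1>L\}})$. Now use \eqref{eq:rare}.
\end{proof}

Suppose that $\Ent(T_M)<\infty$. Let $\mathcal G_M$ be the set of functions
$g(x)=g_0(x)+\log\pi_M(|x|)$ on $\tE$, with $g_0$ bounded and continuous, that satisfy
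$\lambda(e^g)\le1$. Such a $g$ may take the value $-\infty$, but it is bounded above and
$g(K_M)$ is $Q$-integrable. By \eqref{eq:DV} and \eqref{eq:d},
\begin{equation}
\label{eq:dual}
d_M-\Ent(T_M)=\sup_{g\in\mathcal G_M}\E_Q[g(K_M)].
\end{equation}

\begin{lemma}
\label{l:abramov}
If $m_Q<\infty$, then $\lim_nd_n/n=m_QH(\Psi_Q\mid\nu)$, and for all $M$,
\begin{equation}
\label{eq:abramov}
d_M\le M\,m_QH(\Psi_Q\mid\nu)+\Ent(T_M)+\log C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $f$ be bounded and measurable on $E^k$ with $\nu_k(e^f)=1/C$, and put
$g(x)=k^{-1}\sum_{0\le i\le|x|-k}f(x_{(i,i+k]})$. Split the sum according to $i$ modulo $k$.
Convexity of the exponential and \eqref{eq:dec} then give $\nu_t(e^g)\le1$ for all $t$. By
\eqref{eq:DV} for each $t$, and then \eqref{eq:Psi},
\[
d_n\ge\E_Q[g(K_n)]\ge\frac nk\,m_Q\Psi_Q(f)-\|f\|_\infty .
\]
Divide by $n$, let $n\to\infty$, and optimize over $f$ and $k$. By Lemma~\ref{l:H},
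$\liminf_nd_n/n\ge m_QH(\Psi_Q\mid\nu)$.

\smallskip\noindent\emph{Upper bound.} By Lemma~\ref{l:ent}, it remains to prove
\eqref{eq:abramov}. Let $g\in\mathcal G_M$ and $g'=g-\log C$. For $x\in E^n$, put
\[
F(x)=\max\Big\{\sum_{l=1}^rg'(x_{(t_{l-1},t_l]})\colon\ r\ge0,\ 0\le t_0<\dots<t_r\le n\Big\}.
\]
This function is nonnegative and bounded. Bound $e^F$ by the sum over all chains $(t_l)$. By
\eqref{eq:dec}, the chains with given $r$ and $t_0$ contribute at most $1$ to the mean under
$\nu_n$. So $\nu_n(e^F)\le(n+1)^2$, and
\begin{equation}
\label{eq:F1}
\Psi_Q(F)\le h\big((\Psi_Q)_n\mid\nu_n\big)+2\log(n+1).
\end{equation}
The intervals $(T_i,T_{i+M}]$ contained in $(k,k+n]$ form $M$ chains, one for each residue of
$i$ modulo $M$. Therefore
\[
M\,F(X_{(k,k+n]})\ge\sum_{i\in\Z}g'(X_{(T_i,T_{i+M}]})\,\ind_{\{T_{i+M}-n\le k\le T_i\}} .
\]
Sum over $0\le k<T_1$ and take the expectation under $Q$. After a shift by $i$ words, the
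$i$-th term becomes
$\E_Q[g'(K_M)\,\#\{k\in[T_{-i},T_{1-i})\colon T_M-n\le k\le0\}]$. The intervals
$[T_{-i},T_{1-i})$ partition $\Z$, so
\begin{equation}
\label{eq:F2}
M\,m_Q\Psi_Q(F)\ge\E_Q\big[g'(K_M)\,(n+1-T_M)^+\big].
\end{equation}
(The same computation with $|g'|$ justifies the interchange of sum and expectation.) Combine
\eqref{eq:F1} and \eqref{eq:F2}, divide by $n$ and let $n\to\infty$. This gives
$\E_Q[g(K_M)]-\log C\le Mm_QH(\Psi_Q\mid\nu)$, and \eqref{eq:dual} yields \eqref{eq:abramov}.
\end{proof}

\begin{lemma}
\label{l:trunc}
If $\Ent(\tau_1)<\infty$, then $J_\tr:=m_{[Q]_\tr}H(\Psi_{[Q]_\tr}\mid\nu)$ tends to $J(Q)$
as $\tr\to\infty$.
\end{lemma}

\begin{proof}
Group the words into blocks of $M$. Let $W_j$ record the total length of block $j$ and, if
some word in the block is longer than $\tr$, all its $M$ word lengths as well. By
\eqref{eq:rare},
\begin{equation}
\label{eq:W}
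\limsup_{\tr\to\infty}\Ent(W_1)\le\Ent(T_M)=o(M).
\end{equation}
The length of the first block after truncation is a function of $W_1$. So \eqref{eq:abramov},
applied to $[Q]_\tr$, gives $MJ_\tr\ge d_M([Q]_\tr)-\Ent(W_1)-\log C$. By lower
semi-continuity of $h$, we have $\liminf_\tr d_M([Q]_\tr)\ge d_M(Q)$. Letting $\tr\to\infty$
and then $M\to\infty$, we find $\liminf_\tr J_\tr\ge J(Q)$.

For the converse, let $K'_n$ be the concatenation of the first $n$ truncated words, and let
$B$ be the number of these words that have been shortened. The variable
$W=(T_n,W_1,\dots,W_{\lceil n/M\rceil})$ determines $B$ and the positions in $K_n$ that
survive in $K'_n$. These positions form at most $B+1$ intervals. By the two halves of
\eqref{eq:dec}, the law under $\nu$ of the letters at these positions is at most
$C^{2B}\nu_{|K'_n|}$. Using \eqref{eq:mix} in the first and the last step, we obtain
\begin{align*}
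d_n(Q)+\Ent(W)&\ge\E_Q\big[h\big(Q(K_n\in\cdot\mid W)\mid\nu_{|K_n|}\big)\big]\\
&\ge\E_Q\big[h\big(Q(K'_n\in\cdot\mid W)\mid\nu_{|K'_n|}\big)\big]-2\,\E_Q[B]\log C\\
&\ge d_n([Q]_\tr)-2n\,Q(\tau_1>\tr)\log C .
\end{align*}
Divide by $n$ and let $n\to\infty$. Lemmas~\ref{l:ent} and~\ref{l:abramov} give
\[
J_\tr\le J(Q)+\Ent(W_1)/M+2\,Q(\tau_1>\tr)\log C .
\]
Let $\tr\to\infty$ and then $M\to\infty$, using \eqref{eq:W}.
\end{proof}

\subsection{Upper bound by H\"older's inequality}
\label{S4.2}

\begin{proposition}
\label{p:up}
Let $1<\alpha'<\alpha_\rho\le\infty$, $H(Q\mid\P)<\infty$ and
$\gamma<H(Q\mid\P)+(\alpha'-1)J(Q)$. Then there is an open $\cO\ni Q$ such that
\[
\limsup_{N\to\infty}\frac1N\log\P^X(R_N\in\cO)\le-\gamma\qquad\nu\text{-a.s.}
\]
\end{proposition}

\begin{proof}
Put $\beta=1/\alpha'$, so that $\zeta(\beta)<\infty$, and fix $M$. By Lemma~\ref{l:ent},
\eqref{eq:DV} and \eqref{eq:dual}, there are a bounded continuous $f_0$ on $\tE^M$ and a
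$g\in\mathcal G_M$ with
\[
\P_M(e^{f_0})=1,\qquad Q(f_0)>h_M-1,\qquad\E_Q[g(K_M)]>d_M-\Ent(T_M)-1 .
\]
The function $f=\max\{f_0+(\alpha'-1)\,g\circ\kappa,\,-L\}$ is bounded and continuous, and
$Z=\overline{e^f}$ satisfies
\[
Z(x)\le\overline{e^{f_0}}(x)\,e^{(\alpha'-1)g(x)}+e^{-L}\rho^{*M}(|x|).
\]
Since $\beta(\alpha'-1)=1-\beta$, H\"older's inequality gives
\[
\lambda(Z^\beta)\le\P_M(e^{f_0})^\beta\,\lambda(e^g)^{1-\beta}
+e^{-\beta L}\zeta(\beta)^M\le2
\]
once $L$ is large. Moreover,
\[
Q(f)>a:=h_M+(\alpha'-1)\big(d_M-\Ent(T_M)\big)-\alpha' .
\]
Apply Lemma~\ref{l:frac} to $\cO=\{Q'\colon Q'(f)>a\}$. As $\Ent(T_M)=o(M)$, we can choose
$M$ such that $(a-\alpha'\log(2C))/M\ge\gamma$.
\end{proof}

\subsection{Lower bound by rejection sampling}
\label{S4.3}

\begin{proposition}
\label{p:low}
Let $\alpha_\rho<\alpha'<\infty$ and $H(Q\mid\P)<\infty$. For every open $\cO\ni Q$,
\[
\liminf_{N\to\infty}\frac1N\log\P^X(R_N\in\cO)\ge-H(Q\mid\P)-(\alpha'-1)J(Q)
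\qquad\nu\text{-a.s.}
\]
\end{proposition}

\begin{proof}
Take $\epsilon$, $M$, $L$, $r$, $n=rM$ and $G$ as in Lemma~\ref{l:typ}, with $r$ still to be
chosen. Put
\[
z=\min\{1,e^{-r(h_M-d_M-1)}\},\qquad p=\P_n(G)/z,\qquad b=d_M+c+2 .
\]
Then $z\ge e^{-r(h_M-d_M)}$. By Lemma~\ref{l:typ}(a,b), we have
$\P^X(Y_{(0,n]}\in G)\le z$ for all $X$, and $e^{-r(b-1)}\le p\le1$.

\medskip\noindent{\bf 1.} \emph{The jumps.}
For infinitely many $r$, the set $D_r=\{s\colon\rho(s)\ge e^{-\alpha'rb}\}$ has at least
$e^{rb}$ elements. Otherwise, for all large $r$, the set $D_r\setminus D_{r-1}$ would
contribute at most $e^{rb-\beta\alpha'(r-1)b}$ to $\zeta(\beta)$. Then $\zeta(\beta)$ would
be finite for all $\beta>1/\alpha'$, contrary to $\alpha'>\alpha_\rho$.

For such an $r$, keep every $(rL)$-th element of $D_r$. This gives $s_1<\dots<s_{m+1}$ in
$D_r$, with $m+1=\lfloor e^{rb}/(rL)\rfloor$, such that $s_1$ and all gaps $s_{j+1}-s_j$ are
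at least $rL$. Since $mp\ge e^r/(rL)-2$, we can fix $r$ so large that
\begin{equation}
\label{eq:eta}
\eta+\frac1{n+1}<\epsilon,\qquad\text{where }\eta=(1-p/C)^m .
\end{equation}

\noindent{\bf 2.} \emph{The sampler.}
For fixed $X$ we define a new law $\widehat\P^X$ of the word lengths. For $\ell\in\N^n$,
write $\rho(\ell)=\prod_k\rho(\ell_k)$. A \emph{trial at site $i$} returns $\ell$ with
probability $\rho(\ell)/z$, for each $\ell$ that cuts a sentence in $G$ from the start of
$X_{(i,\infty)}$. With the remaining probability it fails. The trial reads only
$X_{(i,i+rL]}$. Its success probability $\P^{\theta^iX}(Y_{(0,n]}\in G)/z$ is at most $1$,
and has mean $p$ under $\nu$.

The lengths are produced in \emph{rounds} of $n+1$. If the lengths so far add up to $t$, run
trials at the sites $t+s_1,\dots,t+s_m$ in this order. At the first success, say at $t+s_j$
with value $\ell$, end the round with output $(s_j,\ell)$. If all $m$ trials fail, call the
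round \emph{bad}, and output $(s_{m+1},\ell)$ with $\ell$ drawn from $\rho^{\otimes n}$.

\medskip\noindent{\bf 3.} \emph{The sampler reaches $\cO$.}
Average $\widehat\P^X$ over $X$. Successive trial sites are at least $rL$ apart, also from
one round to the next. Fix a possible history of outcomes before some trial. This history
determines the site $i$ of the trial, and its probability under $\widehat\P^X$ is a function
of $X_{(0,i]}$. By \eqref{eq:dec}, the trial therefore succeeds with probability at least
$p/C$ given the history. So each round is bad with probability at most $\eta$ given the
earlier rounds. By comparison with i.i.d.\ Bernoulli variables, the bad rounds a.s.\ have
upper density at most $\eta$.

By Fubini, this holds $\widehat\P^X$-a.s.\ for $\nu$-a.e.\ $X$. In a round that is not bad,
the last $n$ words form a sentence in $G$. Hence \eqref{eq:eta} and Lemma~\ref{l:typ}(c)
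yield
\begin{equation}
\label{eq:reach}
\lim_{N\to\infty}\widehat\P^X(R_N\in\cO)=1\qquad\nu\text{-a.s.}
\end{equation}

\noindent{\bf 4.} \emph{The cost.}
Given $X$ and the earlier rounds, the sampler outputs $(s_j,\ell)$ with probability at most
$\rho(\ell)/z$. This is also true for $j=m+1$, because $z\le1$. Under $\P^X$ the same lengths
have probability $\rho(s_j)\rho(\ell)\ge e^{-\alpha'rb}\rho(\ell)$. Since $R_N$ is determined
by the first $\lceil N/(n+1)\rceil$ rounds,
\[
\P^X(R_N\in\cO)\ge\big(ze^{-\alpha'rb}\big)^{\lceil N/(n+1)\rceil}\,
\widehat\P^X(R_N\in\cO).
\]
Together with \eqref{eq:reach}, this shows that $\nu$-a.s.
\[
\liminf_{N\to\infty}\frac1N\log\P^X(R_N\in\cO)
\ge-\frac{h_M+(\alpha'-1)d_M+\alpha'(c+2)}{M}.
\]
Let $M\to\infty$.
\end{proof}

\subsection{Proof of quenched LDP}
\label{S4.4}

\begin{proof}[Proof of Theorem~{\rm\ref{th:que}}]
If $\alpha_\rho>1$ and $H(Q\mid\P)<\infty$, then Lemmas~\ref{l:ent}--\ref{l:trunc} show that
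the limit \eqref{eq:trlim} exists and that
\[
\Ique(Q)=H(Q\mid\P)+(\alpha_\rho-1)J(Q).
\]
In this case (U) follows from Proposition~\ref{p:up} with $\alpha'$ close to $\alpha_\rho$.
In the remaining cases $\Ique(Q)=\Iann(Q)$, and (U) was proved under $\P^X$ in
Section~\ref{S3.3}. Property (L) is trivial when $H(Q\mid\P)=\infty$. Otherwise $J(Q)<\infty$
by \eqref{eq:J}, and (L) follows from Proposition~\ref{p:low} along a sequence
$\alpha'\downarrow\alpha_\rho$. Lemma~\ref{l:local} now gives the LDP, lower semi-continuity
and compactness of the level sets.

On $\{m_Q<\infty\}$, the maps $Q\mapsto m_Q$ and $Q\mapsto m_Q\Psi_Q$ are affine. By
Lemma~\ref{l:H}, so is $Q\mapsto m_QH(\Psi_Q\mid\nu)$. Truncation is affine, so this property
passes to the limit \eqref{eq:trlim}. As $H(\,\cdot\mid\P)$ is affine, $\Ique$ is affine.
Finally, $d_n(\P)=0$ because $X$ and $\tau$ are independent, so $\Ique(\P)=0$. There is no
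other zero, since $\Ique\ge\Iann$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algebraic tails}
\label{S5}

\begin{proof}[Proof of Theorem~{\rm\ref{th:tail}}]
Let $\delta\in[0,1]$ be the infimum of the $s$ for which the series in \eqref{eq:thick}
converges, so that \eqref{eq:thick} means $\delta=1$. On the support of $\rho$ we have
$\rho(m)^\beta=m^{-\alpha\beta+o(1)}$. So $\zeta(\beta)$ is finite for $\alpha\beta>\delta$
and infinite for $\alpha\beta<\delta$. Thus $\alpha_\rho=\alpha/\delta$, which proves (a) and
the first claim of (b).

Now let $\alpha_\rho>\alpha$. Pick $A\subset E$ with $0<\nu_1(A)<1$, and $\ell$ with
$\rho(\ell)>0$. Let $Q$ be the law under which all words have length $\ell$ and the letters
are i.i.d.\ with law $\nu_1(\,\cdot\mid A)$. By \eqref{eq:dec},
\[
H(Q\mid\P)\le-\log\rho(\ell)+\ell\log\big(C/\nu_1(A)\big)<\infty .
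\]
Since $\Psi_Q\ne\nu$, Lemmas~\ref{l:H} and~\ref{l:abramov} give
$J(Q)=\ell H(\Psi_Q\mid\nu)>0$. Apply Proposition~\ref{p:up} with
$\alpha<\alpha'<\alpha_\rho$. It yields a neighbourhood of $Q$ whose quenched probability
a.s.\ decays at a rate strictly larger than $H(Q\mid\P)+(\alpha-1)m_QH(\Psi_Q\mid\nu)$. So
the lower bound of the LDP with the constant $\alpha$ fails.
\end{proof}

\noindent{\bf Remark:}
Here is a case of part (b) that can be checked without the rest of the paper. Let the letters
be i.i.d.\ fair bits, and let $\rho$ live on the squares, with $\rho(k^2)$ proportional to
$k^{-4}$. Then $\alpha=2$, but $\zeta(1/3)<\infty$. For a square $\ell$, let $Q$ be the point
mass on the constant sequence of words $0^\ell$. The formula with $\alpha=2$ assigns to $Q$
the rate $-\log\rho(\ell)+2\ell\log2$. Put $a=-\log\rho(\ell)+3\ell\log2$ and
$f=a\ind_{\{Y_1=0^\ell\}}$. Taking cube roots term by term in the sum over the word lengths
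gives
\[
\E\big[(\E^X[e^{NR_N(f)}])^{1/3}\big]\le\big(\zeta(1/3)+1\big)^N .
\]
So the quenched probability of the neighbourhood $\{Q'\colon Q'(f)>a-1\}$ of $Q$ a.s.\ decays
at rate at least $a-1-3\log(\zeta(1/3)+1)$. For large $\ell$ this exceeds the assigned rate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{B08}
M.\ Birkner,
\emph{Conditional large deviations for a sequence of words},
Stoch.\ Proc.\ Appl.\ 118 (2008) 703--729.

\bibitem{BGdH10}
M.\ Birkner, A.\ Greven and F.\ den Hollander,
\emph{Quenched large deviation principle for words in a letter sequence},
Probab.\ Theory Related Fields 148 (2010) 403--456.

\bibitem{BGdH23}
M.\ Birkner, A.\ Greven and F.\ den Hollander,
\emph{Correction to: Quenched large deviation principle for words in a letter sequence},
Probab.\ Theory Related Fields 187 (2023) 523--569.

\bibitem{BG04}
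T.\ Bodineau and G.\ Giacomin,
\emph{On the localization transition of random copolymers near selective interfaces},
J.\ Stat.\ Phys.\ 117 (2004) 801--818.

\bibitem{BD96}
W.\ Bryc and A.\ Dembo,
\emph{Large deviations and strong mixing},
Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ 32 (1996) 549--569.

\bibitem{DZ98}
A.\ Dembo and O.\ Zeitouni,
\emph{Large Deviations Techniques and Applications} (2nd ed.),
Springer, 1998.

\bibitem{HJMR10}
P.\ Harsha, R.\ Jain, D.\ McAllester and J.\ Radhakrishnan,
\emph{The communication complexity of correlation},
IEEE Trans.\ Inform.\ Theory 56 (2010) 438--449.

\bibitem{dHP14}
F.\ den Hollander and J.\ Poisat,
\emph{Large deviation principles for words drawn from correlated letter sequences},
Electron.\ Commun.\ Probab.\ 19 (2014), no.\ 12, 1--16; arXiv:1303.5383.

\bibitem{OP88}
S.\ Orey and S.\ Pelikan,
\emph{Large deviation principles for stationary processes},
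Ann.\ Probab.\ 16 (1988) 1481--1495.

\bibitem{T08}
F.L.\ Toninelli,
\emph{Disordered pinning models and copolymers: beyond annealed bounds},
Ann.\ Appl.\ Probab.\ 18 (2008) 1569--1587.

\end{thebibliography}

\end{document}
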